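# Limit patterns in the disk stacking model of phyllotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equal disks are added one at a time to a cylinder, each in the lowest available position. Simulations suggest that every initial configuration converges to a rhombic tiling. We determine all possible limits, for every circumference and every initial configuration. The limit is either a periodic rhombic tiling or a *twin tiling*, whose edges come from two mirror-image triangular lattices. The second case does occur, even for an initial configuration whose outcome is independent of how ties are broken. Thus convergence to a rhombic tiling can fail, and twinning is the only way in which it fails.

**Key words.** Phyllotaxis, disk stacking, rhombic tiling, attractor, Lyapunov function, pattern formation.

**AMS subject classification.** 52C15, 52C20, 37B25, 92C80.

## 1. Introduction

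Schwendener [8] and van Iterson [5] described the arrangement of leaves on a stem by means of tangent disks on a cylinder. In the dynamical form of their model, see [1, 3], a new disk appears as low as possible above the older ones, without overlapping them. The disks soon line up along two families of undulating helices, like those seen on plants.

We take disks of diameter 1 on the cylinder $\mathcal C=\mathbb C/w\mathbb Z$, $w>1$, and call $\operatorname{Im}z$ the *height* of $z$. A *packing* is a set of centres at mutual distances at least 1. Given a finite nonempty packing, a point is *free* if it is not lower than any centre and is at distance at least 1 from all of them. A *stacking sequence* $p_1,p_2,\dots$ begins with an arbitrary finite packing, listed by height, and continues by the rule

$$p_{k+1}\ \text{ is a lowest free point for }\{p_1,\dots,p_k\}.\tag{1.1}$$

If there are several lowest free points, any of them may be chosen.

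The patterns seen in simulations are the *rhombic tilings* of Atela and Golé [1]. Take unit vectors $\mathbf u_1,\dots,\mathbf u_N$ pointing up and to the right, and unit vectors $\mathbf d_1,\dots,\mathbf d_M$ pointing down and to the right, with total sum $w$. Extend both lists periodically. The vertices of the tiling are

$$z_0+\sum_{i=1}^{n}\mathbf u_i+\sum_{j=1}^{m}\mathbf d_j,\qquad m,n\in\mathbb Z,\tag{1.2}$$

with the usual convention for negative limits. The tiling is invariant under translation by $\mathbf u_1+\dots+\mathbf u_N$. It is *fat* if the angle between any $\mathbf u_i$ and any $\mathbf d_j$ lies in $[60^\circ,120^\circ]$. In all the experiments of [1],

$$\text{the stacking sequence converges to a fat rhombic tiling.}\tag{1.3}$$

Atela and Golé raised the problem of proving that the attractor consists of such tilings, and they conjectured that every periodic orbit is one. They proved attraction in finite time near the steady lattices. Golé and Douady [4] proved (1.3) for configurations that start from a closed chain of three tangent disks. Already there, convergence may take infinite time, with triangles and shrinking pentagons recurring forever. We know of no global result for longer chains. Related models of random deposition have been studied numerically [6, 9], and the simulations in [9] indicate that defects persist in them.

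The purpose of this paper is to settle (1.3) for arbitrary initial configurations. Theorem 3.1 shows that the pentagons always degenerate and that (1.3) has exactly one alternative, namely convergence to a twin tiling. It also proves the conjecture on periodic orbits when ties are always broken in the same direction. Theorem 3.2 shows that (1.3) is false under every convention for breaking ties.

The main tool is the boundary of the free region, which consists of circular arcs. We show that its normal directions, weighted by horizontal length, can only move closer in distribution to the multiples of $60^\circ$.

Section 2 introduces this boundary, and Section 3 states the results. In Section 4, we give examples and construct the counter-example to (1.3). The remaining sections prove the classification. We describe the addition of one disk in Section 5, obtain the monotone quantities in Section 6, and deduce convergence to a tiling by triangles and rhombi in Section 7. In Section 8, a topological argument determines the structure of that tiling.

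## 2. The envelope

Angles are measured in degrees, and we identify subsets of $\mathcal C$ with their periodic lifts to $\mathbb C$. A band of height 1 contains boundedly many centres, so $\operatorname{Im}p_k\to\infty$. Each step raises the height by at most 1.

The free points at time $k$ are those on or above the graph of the continuous function

$$h_k(x)=\max_c\Big(\operatorname{Im}c+\sqrt{\big(1-(x-\operatorname{Re}c)^2\big)_+}\Big),\tag{2.1}$$

where $c$ runs over the lifts of $p_1,\dots,p_k$. We call this graph the *envelope*. Once a step has strictly increased the height, the envelope lies in the union of the closed upper unit semicircles about the centres. This remains true afterwards, because $h_k\ge\operatorname{Im}p_{k+1}$. We consider only such times.

A centre is *visible* if its semicircle meets the envelope, possibly at a single point. The difference of two semicircle functions with distinct abscissae of centres is strictly monotone. Hence each visible centre contributes one arc, possibly a point, and the arcs occur in the same order as the centres. Consecutive visible centres $c,c'$ determine a *corner*

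$$v=c+e^{i\beta}=c'-e^{-i\gamma},\qquad \beta,\gamma\ge0.$$

Since $|c'-c|=2\cos\frac{\beta+\gamma}2$, its *angles* $(\beta,\gamma)$ satisfy

$$\beta+\gamma\le120^\circ.\tag{2.2}$$

The corner is *closed* if equality holds, that is, if the two disks touch. Otherwise it is *open*. Every corner eventually disappears, since $\min h_k\to\infty$.

## 3. Main results

Unless stated otherwise, a tiling is edge-to-edge and covers all sufficiently high points of $\mathcal C$.

**Definition 3.1.** A sequence $(p_k)$ *converges* to a tiling if the sufficiently high vertices of the tiling can be listed by nondecreasing height as $(q_k)$ so that
$$(p_{k+1}-p_k)-(q_{k+1}-q_k)\to0 .$$

This is convergence of the shape of the top layers, up to translation.

**Definition 3.2.** A tiling is *admissible* if each tile is either a unit equilateral triangle or a rhombus with sides $e^{iu}$, $e^{-id}$ such that

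$$60^\circ<u+d<120^\circ,\qquad |u-d|\le60^\circ.\tag{3.1}$$

We call $(u,d)$ the *type* of the rhombus. An admissible tiling is a *twin tiling* if there is $s\in(0,30^\circ)$ such that

- all edge directions are congruent to $\pm s$ modulo $60^\circ$, and
- each of the types $(s,60^\circ+s)$ and $(60^\circ+s,s)$ occurs infinitely often.

Note that (3.1) implies $0<u,d<90^\circ$. The vertices of an admissible tiling form a packing, and its edges are exactly the pairs at distance 1. Indeed, such unit segments cannot cross, and the diagonals of the rhombi are longer than 1. So the vertices determine the tiling.

**Theorem 3.1.** *Let $w>1$, and let $(p_k)$ be a stacking sequence.*

1. *Exactly one of the following holds:*

   (i) *$(p_k)$ converges to a fat rhombic tiling whose vectors $\mathbf u_i=e^{iu_i}$, $\mathbf d_j=e^{-id_j}$ satisfy $|u_i-d_j|\le60^\circ$ for all $i,j$;*

   (ii) *$(p_k)$ converges to a twin tiling. Its parameter $s$ belongs to a finite set that depends only on $w$.*

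2. *Suppose that $p_{k+1}-p_k$ takes finitely many values, as it does on a periodic orbit. Suppose also that, for large $k$, no other lowest free point lies at distance less than 1 to the left of the chosen one. Then the sufficiently high centres are exactly the vertices of a fat rhombic tiling.*

**Theorem 3.2.** *There exist $w$ and a finite packing such that all stacking sequences starting from it fill the same set of centres, and all of them converge to a twin tiling.*

**Remark 3.1.** By Lemma 4.1 below, every tiling in (i) and (ii) is itself produced by rule (1.1). So the list of limits cannot be shortened. We make no claim about the rate of convergence in general, or about the measure of the set of initial packings that lead to (ii).

## 4. Discussion

### 4.1. Admissible tilings as orbits

Given a packing, we say that a point is *shaded* if it is at distance less than 1 from a strictly lower centre.

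**Lemma 4.1.** *The sufficiently high vertices of an admissible tiling, listed by height, form a stacking sequence. If no edge is horizontal, the only unshaded points of the tiles are vertices and one point $\zeta$ in each rhombus with $|u-d|=60^\circ$.*

*Proof.* We cut the tiles into triangles, each having a vertex $c$ of the tiling such that its other two vertices are within distance 1 of $c$ and not lower than $c$. For a triangular tile, take a lowest vertex.

Consider a rhombus with vertices $0$, $r=e^{iu}$, $r+l$, $l=-e^{-id}$. By symmetry, assume $d\ge u$, and set $\zeta=e^{i(u+60^\circ)}$. With $\Theta=180^\circ-u-d\in(60^\circ,120^\circ)$, we have
$$\zeta\sin\Theta=r\sin(\Theta-60^\circ)+l\sin60^\circ,$$
so $\zeta$ is inside the rhombus. Moreover, $|\zeta|=|\zeta-r|=1>|\zeta-l|$. By (3.1), $\operatorname{Im}\zeta\ge\operatorname{Im}l\ge\operatorname{Im}r$, and the first inequality is strict unless $d=u+60^\circ$. Joining $\zeta$ to the four vertices gives the required triangles, with $c=0,0,r,l$. The second assertion follows by inspecting these triangles.

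Now let $z$ be a sufficiently high point. Apply the decomposition to $z+i\varepsilon$ for small $\varepsilon>0$. Since the heights of vertices are discrete, we obtain a vertex $c$ with $\operatorname{Im}c\le\operatorname{Im}z$ and $|z-c|<1$. Start from the vertices in a high band of height 2. At each later step, the next vertex is free and no lower point is free. ∎

Fix $s\in(0,30^\circ)$ and set

$$A=e^{-i(60^\circ+s)},\qquad B=e^{-is},\qquad X=e^{i(60^\circ-s)},\qquad\text{so that } B=A+X.\tag{4.1}$$

Let $A',B',X'$ be their complex conjugates.

For a first example, let $w=2M\cos s$ and take the closed zigzag with edges $B,B',\dots,B,B'$. Translate it repeatedly, choosing each time between the vectors $A'$ and $-A$. Every sequence of choices gives an admissible tiling, which is a twin tiling if both choices recur. Alternating choices give a periodic orbit that is not rhombic, and other choices give orbits that are not asymptotically periodic. So the assumption about ties in item 2 of Theorem 3.1 is needed.

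These examples rely on ties. The next one does not.

### 4.2. Counter-example: proof of Theorem 3.2

We build a periodic twin tiling and then perturb it. The perturbation decays with height and resolves every tie between overlapping positions in favour of that tiling.

**1.** A word in the six letters represents a path running from left to right. Give each letter a small real *label* $y$. This means that an unprimed letter is multiplied by $e^{iy}$ and a primed letter by $e^{-iy}$. Each of the following operations puts a polygon on top of the path.

- *Split:* $B\to XA$ or $B'\to A'X'$. Both new letters inherit the label.
- *Exchange:* one of the pairs $AB'$, $BA'$, $BX$, $X'B'$, $X'X$ is reversed. The letters keep their labels.
- *Merge:* $AB'X\to B'B$ or $X'BA'\to B'B$. The new labels are the small ones for which the endpoints agree.

In a merge, let $t$ be the label of $A$ or $A'$, let $e$ be that of the middle letter, and let $x$ be that of $X$ or $X'$. Put $z=x-t$. We have
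$$X=\lambda'B'-\lambda B,\qquad \lambda=\frac{\sin(60^\circ-2s)}{\sin2s},\quad\lambda'=\frac{\sin60^\circ}{\sin 2s}.$$
Hence the new labels are smooth functions of the old ones. To first order, the middle letter reappears with label $e-\lambda'z$, and the other new letter has label $t-\lambda z$.

We shall arrange the following.

**Condition 4.1.** In every merge, $e<t<x$. In every exchange involving $B$ or $B'$, that letter has the strictly smaller label.

**2.** Take the bi-infinite repetition of the *cell*
$$B^6X'(B'XB')^3B'.$$
A *round* consists of the following operations, performed simultaneously in all cells.

- (a) Move $X'$ to the right end of its cell. Split the last $B$. Move the new $X$ left, past five letters $B$ and the $X'$ of the preceding cell.
- (b) Move the new $A$ right. It meets a pair $B'X$ four times. Each time, merge and then split the resulting $B$. The path now repeats $X'B^5(B'XB')^3B'XA$.
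- (c) Split the first $B'$ after the block of letters $B$. Move $A'$ left past four of them, and merge.
- (d) Move the first $X$ produced in (b) left, past $X'$ and five letters $B$, and merge. The path now repeats $B^6X'B'(B'XB')^3$.
- (e) Move $X'$ right as far as the next $B$. Split the first $B'$ after the block. Move $A'$ left past five letters $B$, and merge.

This restores the original word. With zero labels, the vector of one cell and the translation produced by one round are
$$V=6B+7B'+3X+X',\qquad W=-B+2X+2A'.$$
To find $W$, follow the right end of the fifth $B$. Repeating the rounds gives a tiling of the plane invariant under $V$ and $W$. Cut each $60^\circ$ rhombus into two triangles, and each merge pentagon into a rhombus and a triangle. The result is admissible and contains both types of rhombi named in Definition 3.2.

The vector $V-\kappa W$ is real and positive for

$$\kappa=\frac{1+2(\lambda+\lambda')}{3+4(\lambda+\lambda')}\in(0,\tfrac12).\tag{4.2}$$

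Here we used $\lambda+\lambda'=\sin(60^\circ-s)/\sin s$. If $\kappa=Q/P$ in lowest terms, we therefore obtain a twin tiling $\mathcal T$ of the cylinder with $w=PV-QW$. Cell $r$ of round $n$ is identified by the integer $\ell=Qr+Pn$, and its height increases linearly with $\ell$.

**3.** We seek labels that the linearized round multiplies by some $\nu\in(0,1)$. Put $\mu=\nu^\kappa$. In cell $r$, take $\mu^r$ times the following labels, listed from left to right:

$$B:\ b,\nu^4,\nu^3,\nu^2,\nu,1;\qquad X':\ \xi;\qquad X:\ x_1,x_2,x_3;$$
$$B':\ e_1,\ \nu\xi,\ e_2,\ \nu^2\xi,\ e_3,\ \nu^3\xi,\ e_4 .$$

The four merges in (b) and the merge in (d) are described by
$$t_0=1,\quad x_4=\mu,\quad x_5=\mu t_1,\qquad z_j=x_j-t_{j-1},\quad t_j=t_{j-1}-\lambda z_j\quad(1\le j\le5).$$
Those in (c) and (e), at the right end of cell 0, are described by
$$\eta=e_1-\lambda'z_1,\qquad z_6=\xi-\mu\eta,\qquad e_5=\mu\eta-\lambda z_6,\qquad z_7=\eta-\mu\nu\xi .$$
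Here $\eta$ labels the letter split in (c), and $e_5$ labels the $B'$ created there. The round multiplies all labels by $\nu$ precisely when

$$\begin{gathered}
t_{j+1}=\nu x_j,\qquad e_{j+1}-\lambda'z_{j+1}=\nu e_j\qquad(j=1,2,3),\\
e_5-\lambda'z_5=\nu^4\xi,\qquad \mu\nu\xi-\lambda z_7=\nu e_4,\qquad \mu b-\lambda'z_6=\mu\nu^5,
\end{gathered}\tag{4.3}$$

and $E:=t_5-\lambda'z_7-\mu\nu b$ vanishes. Going through (a)–(e), we see that Condition 4.1 follows from

$$\begin{gathered}
z_j>0\ \ (j\le7),\qquad e_j<t_{j-1}\ \ (j\le5),\qquad \nu^j\xi<t_j\ \ (j=1,2,3),\\
\max(b,\,t_5/\mu)<\nu<\nu\xi<\eta .
\end{gathered}\tag{4.4}$$

First let $s=15^\circ$, so that $\lambda=1$, $\lambda'=\sqrt3$ and $\kappa=2\sqrt3-3$. Then (4.3) gives
$$t_2=\frac{4\nu(\nu+2)-\mu}{(\nu+2)^2+2\nu},\qquad t_1=2-\frac{t_2}{\nu},\qquad t_3=\frac{2\nu t_2+\mu}{\nu+2},$$
$$t_4=2t_3-\mu,\qquad t_5=2t_4-\mu t_1,$$
and the linear system
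$$2\mu\xi=(\nu^3+\nu^{-1})\eta+\sqrt3\,(\nu^3z_1+\nu^2z_2+\nu z_3+z_4),\qquad 2\mu\eta=(1+\nu^4)\xi+\sqrt3\,z_5 .$$
Its determinant exceeds $1/2$ for $\nu\in I=[0.917,0.918]$. The remaining unknowns follow from (4.3). At the endpoints of $I$, the rounded values are as follows.

| $\nu$ | $\mu$ | $t_1$ | $t_2$ | $t_3$ | $t_4$ | $t_5$ | $\xi$ | $\eta$ |
|---|---|---|---|---|---|---|---|---|
| .917 | .9606 | .9732 | .9416 | .9213 | .8821 | .8293 | 1.0133 | .9479 |
| .918 | .9611 | .9735 | .9423 | .9223 | .8835 | .8314 | 1.0112 | .9467 |

| $\nu$ | $e_1$ | $e_2$ | $e_3$ | $e_4$ | $e_5$ | $b$ | $E$ |
|---|---|---|---|---|---|---|---|
| .917 | .9944 | .9665 | .9214 | .9130 | .8078 | .8336 | −.0009 |
| .918 | .9926 | .9652 | .9208 | .9125 | .8084 | .8347 | +.0005 |

At both endpoints, each inequality in (4.4) holds with margin greater than $0.005$. The explicit formulas give the crude bound $10^4$ for the second derivative of each side on $I$. So each side differs from its linear interpolant by less than $0.002$, and (4.4) holds on all of $I$. Also, $E$ changes sign on $I$.

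Both facts persist for $s$ near $15^\circ$. The function $\kappa(s)$ is continuous and strictly monotone, so we may fix such an $s$ with $\kappa=Q/P$ rational. We then fix $\nu\in I$ with $E=0$.

**4.** Let $y_\ell\in\mathbb R^{17}$ be the labels of cell $\ell$. The exact round has the form
$$y_{\ell+P}=F(y_{\ell-Q},y_\ell,y_{\ell+Q}),\qquad F(0)=0,$$
with $F$ smooth. Since $Q<P$, this is the iteration of a smooth map in finite dimension. Step 3 gives a solution $\omega^\ell y_*$ of its linearization, where $\omega=\nu^{1/P}$.

We apply the Lyapunov–Perron method. Choose $\omega_1\in(\omega^2,\omega)$ that is not the modulus of an eigenvalue. The inhomogeneous linearized recurrence has a bounded solution operator on sequences of size $O(\omega_1^\ell)$: sum forwards on the spectral subspace inside the circle of radius $\omega_1$, and backwards on the one outside. The nonlinear remainder is quadratic. For small $\varepsilon>0$, the contraction principle therefore gives an exact solution
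$$y_\ell=\varepsilon\omega^\ell y_*+O(\varepsilon^2\omega_1^\ell).$$
It satisfies Condition 4.1 for large $\ell$.

All polygons close exactly. Hence the sum of the edges of a path around the cylinder does not depend on the path. This sum tends to $w$ as the path is moved upwards, so it equals $w$. The perturbed vertices thus form a subset $\mathcal P$ of $\mathcal C$ that approaches the vertex set of a translate of $\mathcal T$ exponentially fast.

**5.** We check that the high part of $\mathcal P$ is a packing. Only the edges added by the cuts in step 2 can have become shorter than 1. Up to reflection, each of them is a vector $Be^{iy}-Xe^{ix}$, which is longer than 1 when $x>y$. In an exchange, this is Condition 4.1. In a merge, $x-y=(1+\lambda)z>0$ to leading order.

Next, every high point outside $\mathcal P$ is shaded. By Lemma 4.1 and periodicity, it suffices to check this near the vertices and near the points $\zeta$.

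Each vertex is the top of a polygon, so it is at distance exactly 1 from a lower vertex on its left and from one on its right. Other nearby points outside these two open unit disks are higher than the vertex, and the vertex shades them.

Up to reflection, each $\zeta$ lies above a pair $AB'$ in an exchange or a merge. Use the notation of Lemma 4.1 with the perturbed angles $u,d$. Points near $\zeta$ outside the open unit disks about $0$ and $r$ are not lower than $\zeta$. Condition 4.1 gives $d<u+60^\circ$, so $\zeta$ is strictly higher than $l$, and $l$ shades these points.

Start from the points of $\mathcal P$ in a high band of height 2. By induction, at each step the lowest free points are exactly the lowest unused points of $\mathcal P$ above that band. So every stacking sequence fills the same set and converges to $\mathcal T$. ∎

## 5. Elementary transitions

In this section and the next, we assume $w>2$, so that the lifts of a new disk act independently. We translate the new centre to $p=0$. Then $h_k\ge0$, and all old centres have height at most 0. We describe what happens to the right of $p$. The left side is symmetric.

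Let $c_1=e^{-i\alpha}$ be the rightmost visible centre whose semicircle passes through $p$. Let $v=c_1+e^{i\beta}$ be the next corner, with angles $(\beta,\gamma)$, and let $c_2=v+e^{-i\gamma}$ be the next visible centre. Since $h_k\ge0$,

$$0\le\alpha<90^\circ,\qquad\alpha\le\beta<180^\circ-\alpha.\tag{5.1}$$

The three cases below are the analogues, for the envelope, of the transitions of fronts in [1, 4].

**Proposition 5.1.** *Let $z$ be the new corner to the right of $p$, and let $(\beta',\gamma')$ be its angles.*

1. *(Triangle.) If $\alpha+\beta\le120^\circ$, then $z$ lies on the old arc of $c_1$, and $(\beta',\gamma')=(60^\circ-\alpha,60^\circ+\alpha)$.*
2. *(Rhombus.) If $\alpha+\beta>120^\circ$ and $v$ is closed, then $z$ lies on the old arc of $c_2$, and $(\beta',\gamma')=(\beta-60^\circ,\alpha)$.*
3. *(Pentagon.) If $\alpha+\beta>120^\circ$ and $v$ is open, then $z$ lies on the old arc of $c_2$.*

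*In the last two cases,*
$$e^{i\beta'}+e^{-i\gamma'}=e^{-i\alpha}+e^{i\beta}+e^{-i\gamma},\qquad\gamma<\gamma',\qquad0\le\gamma'-\beta'\le60^\circ.\tag{5.2}$$

*Proof.* The circle about $c_1$ leaves the unit disk about $p$ at $c_1+e^{i(120^\circ-\alpha)}=e^{i(60^\circ-\alpha)}$. This gives item 1.

Otherwise $|v|<1$. Write $c_2=2e^{-i\psi}\cos\chi$, where $0<\chi\le60^\circ$ and $0\le\psi<90^\circ$. By (2.2) and (5.1),
$$\begin{aligned}\operatorname{Im}(e^{i30^\circ}c_2)&\ge\sin(30^\circ-\alpha)+\sin(\beta+30^\circ)+\sin(\beta-90^\circ)\\&=\sin(\beta-30^\circ)-\sin(\alpha-30^\circ)\ge0 .\end{aligned}$$
Hence $\psi\le30^\circ$. Set $\beta'=\chi-\psi$, $\gamma'=\chi+\psi\le90^\circ$ and $z=e^{i\beta'}=c_2-e^{-i\gamma'}$. For $|\theta|\le180^\circ$,

$$|c_2-e^{i\theta}|<1\iff-\gamma'<\theta<\beta'.\tag{5.3}$$

Taking $\theta=-\gamma$ gives $\gamma<\gamma'$. This proves (5.2).

It remains to show that the old arc of $c_2$ reaches $z$. Suppose that it ends at $c_2-e^{-it}$ with $\gamma\le t<\gamma'$. By (2.2), the second angle of that corner is at most $t-60^\circ$. So $t\ge60^\circ$, and the next visible centre $c_3$ satisfies
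$$\begin{aligned}\operatorname{Im}c_3&\ge\operatorname{Im}c_2+\sin t-\sin(t-60^\circ)=\operatorname{Im}c_2+\cos(t-30^\circ)\\&>\operatorname{Im}c_2+\cos(\gamma'-30^\circ)=\sin\beta'-\sin(\gamma'-60^\circ)\ge0 .\end{aligned}$$
This is impossible. Finally, if $v$ is closed, then $c_2=e^{i(\beta-60^\circ)}+e^{-i\alpha}$, which gives the angles in item 2. ∎

The initial corners eventually disappear. So (5.2) shows that, for large $k$,

$$|\beta-\gamma|\le60^\circ\quad\text{at every open corner.}\tag{5.4}$$

**Lemma 5.1.** *Assume (5.4). In the pentagon case, put $s=\beta-60^\circ$. Then $0<s<30^\circ$ and*
$$s\le\gamma<60^\circ-s<\alpha\le60^\circ+s,\qquad\gamma<\gamma'<\alpha,\qquad s<\beta'<60^\circ-s .$$

*Proof.* The bounds on $s$ and the first chain follow from (5.1), (5.4) and $\beta+\gamma<120^\circ<\alpha+\beta$. For the rest, we use (5.3) three times.

First, $|c_2-e^{-i\alpha}|=|c_2-c_1|>1$, so $\gamma'<\alpha$.

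Second, $c_2-e^{is}=e^{-i\alpha}+e^{-i\gamma}-e^{-i(60^\circ-s)}$. With $\delta_1=\alpha-60^\circ+s$ and $\delta_2=60^\circ-s-\gamma$, this gives
$$|c_2-e^{is}|^2=1-8\sin\tfrac{\delta_1}2\sin\tfrac{\delta_2}2\cos\tfrac{\delta_1+\delta_2}2<1,$$
so $s<\beta'$.

Third, since $s\le\gamma<\alpha$,
$$\begin{aligned}\operatorname{Re}\big(e^{i\alpha}(c_2-e^{i(60^\circ-s)})\big)&\ge1+\cos(\alpha-s)-2\sin s\,\sin(\alpha+60^\circ)\\&=1+2\cos\alpha\,\cos(60^\circ+s)>1,\end{aligned}$$
so $\beta'<60^\circ-s$. ∎

## 6. Monotone quantities

For all but finitely many $x$, the envelope has a normal at $x$. Let $\theta_k(x)\in(0,180^\circ)$ be its direction. Put $\rho(\theta)=\operatorname{dist}(\theta,60^\circ\mathbb Z)$. For a continuous function $g$ on $[0,30^\circ]$, set
$$L_k(g)=\int_0^w g\big(\rho(\theta_k(x))\big)\,dx .$$

**Proposition 6.1.** *Let $g$ be strictly decreasing, and assume (5.4). Then $L_{k+1}(g)\ge L_k(g)$. The inequality is strict if the pentagon case occurs on either side of $p_{k+1}$.*

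*Proof.* Define
$$\varphi(\theta)=-\int_\theta^{90^\circ}g(\rho(t))\,d(\cos t).$$
The function $\rho$ is even and $60^\circ$-periodic. Therefore

$$\varphi(-\theta)=\varphi(\theta)=-\varphi(180^\circ-\theta),\qquad\varphi(\theta+60^\circ)+\varphi(\theta-60^\circ)=\varphi(\theta).\tag{6.1}$$

To check the last identity, compare the derivatives and the values at $90^\circ$. An arc whose normal turns from $180^\circ-\gamma$ to $\beta$ contributes $\varphi(\beta)+\varphi(\gamma)$ to $L_k(g)$. Regrouping, we obtain

$$L_k(g)=\sum_{\text{corners}}\big(\varphi(\beta)+\varphi(\gamma)\big).\tag{6.2}$$

Let $\Delta$ be the change of the integral to the right of $p$. In the triangle case, (6.1) gives
$$\Delta=\varphi(60^\circ-\alpha)-\varphi(120^\circ-\alpha)-\varphi(\alpha)=0.$$
In the other two cases,
$$\Delta=\varphi(\beta')+\varphi(\gamma')-\varphi(\alpha)-\varphi(\beta)-\varphi(\gamma).$$
In the rhombus case, this also vanishes by (6.1).

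In the pentagon case, take $s$ from Lemma 5.1 and put $\Phi(\theta)=\varphi(\theta)-g(s)\cos\theta$. By (5.2), we may replace $\varphi$ by $\Phi$ in $\Delta$. By (6.1), $\Phi(\beta)=\Phi(s)-\Phi(60^\circ-s)$. Thus
$$\Delta=\big[\Phi(\beta')-\Phi(s)\big]+\big[\Phi(\gamma')+\Phi(60^\circ-s)-\Phi(\gamma)-\Phi(\alpha)\big].$$
On $(0,90^\circ)$, the derivative of $\Phi$ has the sign of $g(s)-g(\rho(\theta))$. So $\Phi$ strictly increases on $[s,60^\circ-s]$ and strictly decreases on $[60^\circ-s,60^\circ+s]$.

By Lemma 5.1, the first bracket is positive. The same lemma gives $\Phi(\gamma')\ge\min\{\Phi(\gamma),\Phi(\alpha)\}$ and $\Phi(60^\circ-s)\ge\max\{\Phi(\gamma),\Phi(\alpha)\}$. So the second bracket is nonnegative. ∎

## 7. Convergence to an admissible tiling

We now use an invariance argument of LaSalle type to prove the following.

**Proposition 7.1.** *For $w>1$, every stacking sequence converges to an admissible tiling with finitely many edge directions.*

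*Proof.* Assume $w>2$ until the last step.

**1.** The increments $p_{k+1}-p_k$ lie in a compact subset of $\mathcal C$. Call $(q_j)_{j\in\mathbb Z}$ a *limit sequence* if $q_j=\lim_n(p_{k_n+j}-p_{k_n})$ for all $j$, for some $k_n\to\infty$.

The envelope (2.1) depends continuously on boundedly many of the latest centres. So a limit sequence is a packing and obeys (1.1) at every step. It satisfies (5.4), since each of its corners was created at some step. The normals of the envelopes converge at all but finitely many $x$.

For strictly decreasing $g$, the bounded sequence $L_k(g)$ is eventually monotone. These functions span a dense subspace of $C[0,30^\circ]$. Hence there is a measure $\mathfrak m$ with $L_k(g)\to\int g\,d\mathfrak m$ for every continuous $g$. By dominated convergence,

$$L_j(g)=\int g\,d\mathfrak m\quad\text{at every step of every limit sequence.}\tag{7.1}$$

By Proposition 6.1, the pentagon case never occurs in a limit sequence. An open corner can then disappear only when a centre is placed at it. So every open corner is a point of the sequence.

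**2.** Define the *front* $\Gamma_j$ by joining consecutive visible centres $c,c'$. We join them directly if their corner $v$ is closed, and through $v$ if it is open.

One step changes the front as follows. At each closed corner located at the new centre $p$, the segment $cc'$ is pushed across the equilateral triangle $cc'p$. In the triangle case, nothing more happens on that side of $p$. In the rhombus case, the path $p\,c_1c_2$ is pushed across a rhombus to $p\,z\,c_2$. On the right of $p$, this rhombus has type

$$(u,d)=(\beta-60^\circ,\alpha).\tag{7.2}$$

It satisfies (3.1), by (5.1), (5.2) and $\alpha+\beta>120^\circ$. In particular, the new corner $z$ is open.

Thus $\Gamma_j-\Gamma_{j+1}$ is the sum of the positively oriented boundaries of these tiles. The heights of the fronts run from $-\infty$ to $+\infty$, so the tiles cover almost every point exactly once. Their vertices belong to the packing, so no vertex lies inside a side. Hence each limit sequence is the vertex set of an admissible tiling of the whole cylinder.

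**3.** By (6.1) and (6.2), $L_j(g)$ is the sum of $\varphi$ over the directions of the edges of $\Gamma_j$. These directions lie in $(-90^\circ,90^\circ)$. Let $n(\theta)$ count the edges whose direction has absolute value less than $\theta$. By (7.1), the density of $\mathfrak m$ at $t\in(0,30^\circ)$ is a fixed multiple of
$$\big[n(t)+n(60^\circ+t)\big]\sin t+\big[n(60^\circ-t)+n(60^\circ+t)\big]\sin(60^\circ-t).$$

Suppose that some edge has $\rho=s\in(0,30^\circ)$. If an edge has direction $\pm s$ or $\pm(60^\circ+s)$, the first bracket jumps at $s$. Otherwise the second one does. In either case, the density is not analytic at $s$.

The density has finitely many such points, and they depend only on $\mathfrak m$. Every edge of a limit tiling is congruent in direction, modulo $60^\circ$, to an edge of some front. Therefore all limit tilings draw their directions from one finite set.

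**4.** A front has at most $N(w)$ edges, for some bound $N(w)$. Hence the increments of all limit sequences belong to one finite set $\mathcal F$. By compactness,
$$p_{k+1}-p_k=f_k+o(1),\qquad f_k\in\mathcal F .$$
Define $(q_k)$ by $q_{k+1}-q_k=f_k$. Since $\mathcal F$ is finite, for each $J$ and all large $k$ the block $f_{k-J},\dots,f_{k+J}$ occurs in a limit sequence. Take $J$ so large that each half of such a block spans a height of at least 5. An admissible tiling is determined locally by its vertices. So the corresponding pieces fit together into an admissible tiling with vertices $q_k$.

Finally, if $1<w\le2$, lift the sequence to $\mathbb C/2w\mathbb Z$ and add the two lifts of each centre consecutively. Every second increment equals $w$, and the same is eventually true of $f_k$. So the resulting tiling descends to $\mathcal C$. ∎

## 8. Proof of the main result: Theorem 3.1

Let $\mathcal T$ be the tiling from Proposition 7.1. We use the linear coordinates familiar from the lifting of rhombus and square–triangle tilings to higher-dimensional lattices [2, 7].

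**1.** Up to translation, $\mathcal T$ has finitely many tiles, and finitely many patterns in bands of height 10 centred at vertices. Above some height, only tiles that recur infinitely often are present. Gluing two distant equal bands, we obtain a tiled torus containing exactly these kinds of tiles.

Orient the edges with directions in $(-90^\circ,90^\circ]$. A function $f$ on oriented edges that sums to zero around each tile defines a closed 1-form, constant on each tile. Write $f\wedge f'$ for the integral over the torus of the product of two such forms. A rhombus with down side $\mathbf d$ and up side $\mathbf u$ contributes
$$f(\mathbf d)f'(\mathbf u)-f(\mathbf u)f'(\mathbf d).$$
On the other hand, $f\wedge f'$ is the determinant of the period vectors $[f],[f']\in\mathbb R^2$.

A *class* consists of three directions that are congruent modulo $60^\circ$. The sides of a triangle belong to one class, and those of a rhombus to two different classes. A direction is *used* if it is a side of some rhombus of the torus.

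**2.** Consider the class $\{A,B,X\}$ from (4.1), with $0<s<30^\circ$. By (3.1),

- $A$ can form a rhombus only with $u\in[s,60^\circ-s)$;
- $B$ only with $u\in(60^\circ-s,60^\circ+s]$;
- $X$ only with $d\in(s,60^\circ+s)$.

Call another class *outer* if it has $\rho>s$, and *inner* if it has $\rho<s$. Discard the steepest direction of each outer class and the flattest direction of each inner class. An up vector $\mathbf u$ and a down vector $\mathbf d$ remain. The list above shows that, among $A,B,X$,

- the discarded direction is paired with none;
- $\mathbf d$ is paired only with $X$;
- $\mathbf u$ is paired only with $A$ in an outer class, and only with $B$ in an inner class.

Let $f$ be the coefficient of $\mathbf u$ in the basis $\mathbf u,\mathbf d$ on the edges of that class, and let $f=0$ on all other edges. In the same way, let $U,D$ be the coefficients of $X,A$ on the class $\{A,B,X\}$. Let $U',D'$ be the coefficients of $A',X'$ on its mirror class. Writing $\#$ for the number of rhombi with given sides, we obtain

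$$\begin{aligned}
&\text{outer:}&&U\wedge f=0,\qquad D\wedge f=\#(A,\mathbf u),\\
&\text{inner:}&&U\wedge f=D\wedge f=\#(B,\mathbf u).
\end{aligned}\tag{8.1}$$

By (3.1), the steepest direction of a class is paired only with directions of equal or larger $\rho$. The flattest is paired only with directions of equal or smaller $\rho$. So a rhombus formed by an outer and an inner class has no discarded side, and both forms vanish on its down side. Hence

$$f_{\rm outer}\wedge f_{\rm inner}=0.\tag{8.2}$$

**3.** Suppose that $\#(B,A')=0$ or $\#(A,B')=0$. In the first case, the mirror class has all the properties of an outer class that we used. In the second case, it has those of an inner class. We count it accordingly.

If $A$ is used, then (8.1) gives an outer class with $[f]\ne0$. By (8.1) and (8.2), $[U]$ and the period vectors of all inner classes are multiples of $[f]$. By (8.1), $B$ is then not used. So at least one of $A,B$ is unused.

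**4.** Suppose instead that both numbers are positive. Then
$$U\wedge U'=\#(B,A')\neq0,\qquad(D-U)\wedge U'=\#(A,B')\neq0 .$$
Take any third class. By the mirror image of step 2, its vector $\mathbf u$ is paired, among $A',B',X'$, only with $X'$. So $U'\wedge f=0$ and $D'\wedge f=\#(X',\mathbf u)$. By (8.1), we also have $U\wedge f=0$ or $(D-U)\wedge f=0$.

Thus $[f]$ is parallel to two independent vectors, and $[f]=0$. It follows that $\mathbf u$ forms no rhombus with either of the classes $\pm s$. By symmetry, neither does $\mathbf d$. The torus is connected, so no third class is present. The high part of $\mathcal T$ is therefore a twin tiling.

Summing the edges of a front, in the double cover if necessary, gives
$$ae^{is}+a'e^{-is}\in\{w,2w\},$$
where $a,a'$ are sums of boundedly many sixth roots of unity. These are finitely many nontrivial equations of degree at most two for $e^{is}$. This proves (ii).

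**5.** Suppose that the case of step 4 occurs for no $s$. Then each class has an unused direction whose removal leaves one up and one down direction. For $0<\rho<30^\circ$, this follows from step 3 and its mirror image. For $\rho=0$ and $\rho=30^\circ$, take the horizontal and the vertical direction, respectively.

Erase the edges with these directions from the high part of $\mathcal T$. The triangles join in pairs. Every tile is now a rhombus with one up side and one down side, and its type satisfies $60^\circ\le u+d\le120^\circ$ and $|u-d|\le60^\circ$.

Each angle of a tile contains exactly one of the four coordinate directions. So each vertex has exactly one edge in each open quadrant. Fix a large $H$ and walk to the right along edges, going up when below height $H$ and down otherwise. The walk stays in a bounded band. It therefore contains a simple closed path, which winds once around the cylinder. Let $\mathbf u_i$ and $\mathbf d_j$ be its up and down edges, in order.

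At a lowest vertex of this path, a down edge is followed by an up edge. Pushing the path across the tile above that vertex exchanges these two edges. Repeating this operation sweeps the region above the path and produces exactly the tiles of (1.2). By periodicity, every pair $(\mathbf u_i,\mathbf d_j)$ occurs among them. This proves (i).

The two alternatives exclude each other. If both held, the two tilings would eventually have the same increments, because each has only finitely many. The rhombi $(A,B')$ and $(B,A')$ would then be tiles of a fat rhombic tiling. But the up vector $A'$ and the down vector $A$ form the angle $120^\circ+2s>120^\circ$.

**6.** It remains to prove item 2. If the increments take finitely many values, they eventually equal the $f_k$ of Section 7. So the high centres are the vertices of a translate of $\mathcal T$, and they are added by the transitions described there.

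Suppose that (ii) holds. By (7.2), a rhombus created to the right of a new centre has $u\le60^\circ$. Hence the infinitely many rhombi of type $(60^\circ+s,s)$ are created to the left. In the mirror image of (7.2), they have $\beta=\alpha=60^\circ+s$. The corner $v$ is then at the same height as the new centre and at distance less than 1 to its left. This contradicts the assumption, so (i) holds. The proof of Theorem 3.1 is complete. ∎
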